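\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\St}{\mathfrak{St}}
\newcommand{\PSt}{\mathfrak{PSt}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\htilde}{\tilde{h}}
\newcommand{\stilde}{\tilde{s}}
\newcommand{\sset}{\subseteq}
\newcommand{\cj}[2]{{}^{#1}\!#2}
\newcommand{\oi}[2]{\mathopen{]}#1,#2\mathclose{[}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Affine Kac-Moody groups over rings]{A uniform proof of the presentation of affine Kac-Moody groups over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock showed that the Steinberg group of an irreducible affine root
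system of rank${}\geq3$, over any commutative ring, has an explicit
presentation that can be read from the Dynkin diagram. His proof first
identifies the presented group with one defined in terms of all the
roots, and then recovers the missing Chevalley relations in seven
cases. We give a short proof of the whole theorem. The seven cases are
replaced by one induction on root length, in which no commutator is
evaluated and no sign is tracked.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-introduction}

\noindent
Fix a commutative ring $R$ and a generalized Cartan matrix $A$. To these
Tits \cite{Tits} attached a Steinberg group $\St_A(R)$, whose definition
was later refined by Morita and Rehmann \cite{Morita-Rehmann}, and a
quotient $\G_{\!A}(R)$ that we call the (simply connected) Kac-Moody
group. His definition has a root group for each real root and a family
of commutator relations for each prenilpotent pair of roots. Allcock
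\cite{Allcock-amalgams} introduced the pre-Steinberg group $\PSt_A(R)$,
which maps to $\St_A(R)$ and has a much smaller presentation, each of
whose relations involves at most two nodes of the Dynkin diagram. We
recall it in section~\ref{sec-presentation}.

Our purpose is to give a simple proof of the main result of
\cite{Allcock-affine}, from which that paper deduces its Curtis-Tits and
finite presentation theorems. Affine diagrams are understood to be
irreducible, and the rank is the number of nodes.

\begin{theorem}[Allcock's presentation of affine groups]
\label{thm-main}
Let $R$ be any commutative ring and $A$ an affine Dynkin diagram of
rank${}\geq3$. The natural map $\PSt_A(R)\to\St_A(R)$ is an isomorphism,
and the generators $S_i$, $X_i(t)$ and relations
\eqref{eq-additive}--\eqref{eq-G2-simple} already present $\St_A(R)$.

A presentation of $\G_{\!A}(R)$ results from adding the relations
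\begin{equation}
\label{eq-torus}
\htilde_i(u)\htilde_i(v)=\htilde_i(uv)
\end{equation}
for every node $i$ and all units $u,v\in R$. Here
$\htilde_i(u)=\stilde_i(u)\stilde_i(-1)$ and
$\stilde_i(u)=X_i(u)S_iX_i(1/u)S_i^{-1}X_i(u)$.
\end{theorem}

The original proof has two parts. The first
\cite[Thm.~1.2]{Allcock-amalgams} shows that $\PSt_A(R)$ has root groups
for all real roots, satisfying Tits' relations for the pairs that lie in
finite root systems. It rests on a description of root stabilizers in an
extension of the Weyl group, obtained from a theorem of Brink. The second
\cite[\S5]{Allcock-affine} derives the relations for pairs of roots with
parallel walls. It runs through the affine root systems in seven cases,
with long commutator calculations in types $G_2$ and $BC_n$.

We use neither part. Our starting point is that the root groups of a
nilpotent set of roots satisfy unique factorization in $\St_A(R)$. So to
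establish a Chevalley relation in the presented group, it is enough to
know \emph{which root groups} a commutator can be written in; the
coefficients are then forced. This reduces the first part to two short
lemmas (section~\ref{sec-root-groups}). For the second part, let
$\alpha,\beta$ be parallel roots. We write an element of $\beta$'s root
group as a product, ordered so that its effect on $\alpha$'s root group
can be followed without ever meeting a parallel pair. The result lies in
the group generated by a nilpotent set of roots, and every parallel pair
in that set contains a root longer than $\alpha$. Downward induction on
root length finishes the proof (section~\ref{sec-isomorphism}).

We remark that several special cases have other proofs. Curtis-Tits
presentations of $2$-spherical Kac-Moody groups are due to
Abramenko-M\"uhlherr \cite{Abramenko-Muhlherr} over fields and to
Marquis-M\"uhlherr \cite{Marquis-Muhlherr} over valuation rings, with
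restrictions involving $\F_2$ and $\F_3$. The $2$- and $3$-spherical
cases of \cite[Thm.~1.1]{Allcock-amalgams} give theorem~\ref{thm-main}
except in rank~$3$ over certain rings with quotient $\F_2$ or $\F_3$. For
these rings that paper refers to \cite{Allcock-affine}, and we know of no
other proof that covers them.

Three of our ingredients are borrowed. Expressing $\beta$'s root group
through the other root groups of a rank~$2$ subsystem is the strategy of
\cite{Allcock-affine}, and also of \cite{Allcock-Carbone}. The embedding
of unipotent groups in $\St_A(R)$ is used in
\cite[\S\S10--11]{Allcock-amalgams}, and a related appeal to the adjoint
action settles two constants in \cite{Allcock-affine}. The reduction to
dihedral groups in lemma~\ref{lem-root-groups} is a standard device; see
\cite{Deodhar} and \cite[Ch.~8]{Jantzen}. The new points are the ordering
of the factors and the induction on length.

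\section{Presentation of the pre-Steinberg group $\PSt_A(R)$}
\label{sec-presentation}

\noindent
From now on $A$ is affine of rank${}\geq3$. Let $W$ be its Weyl group,
$w_i$ the simple reflections, and $m_{ij}$ the order of $w_iw_j$. For
$i\neq j$ we have $m_{ij}\in\{2,3,4,6\}$, and every node is joined to
some other node. We write $\cj{g}{x}=gxg^{-1}$ and
$[x,y]=xyx^{-1}y^{-1}$.

The following are the relations of \cite[\S2]{Allcock-affine}, regrouped.
The generators are $S_i$ and $X_i(t)$, for nodes $i$ and $t\in R$. For
all nodes $i,j$ and all $t,u\in R$,
\begin{align}
\label{eq-additive}
X_i(t)X_i(u)&=X_i(t+u)\\
\label{eq-S}
S_i&=X_i(1)\cdot\cj{S_i}{X_i(1)}\cdot X_i(1)\\
\label{eq-square-S}
\cj{S_i^2}{S_j}&=S_j^{(-1)^{A_{ij}}}\\
\label{eq-square-X}
\cj{S_i^2}{X_j(t)}&=X_j\bigl((-1)^{A_{ij}}t\bigr).
\end{align}
For $i\neq j$, put $i'=j$ if $m_{ij}=3$ and $i'=i$ otherwise. Then
\begin{align}
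\label{eq-Artin}
S_iS_jS_i\cdots&=S_jS_iS_j\cdots&&\text{($m_{ij}$ factors on each side)}\\
\label{eq-transport}
\cj{\cdots S_jS_iS_j}{X_i(t)}&=X_{i'}(t)&&\text{($m_{ij}-1$ factors in the exponent).}
\end{align}

Next come the commutator relations, imposed for every ordered pair
$i\neq j$. Each concerns a pair of roots, and we record the angle between
them. If $m_{ij}=2$ then
\begin{align}
\label{eq-A1A1}
&(90^\circ)&[X_i(t),X_j(u)]&=1.
\end{align}
If $m_{ij}=3$ then
\begin{align}
\label{eq-A2-close}
&(60^\circ)&[X_i(t),\cj{S_i}{X_j(u)}]&=1\\
\label{eq-A2-simple}
&(120^\circ)&[X_i(t),X_j(u)]&=\cj{S_i}{X_j(tu)}.
\end{align}
In the remaining cases $s$ and $l$ denote the short and the long node
among $i,j$, and we also record the lengths of the two roots. If
$m_{ij}=4$ then
\begin{align}
&(sl,45^\circ)&[\cj{S_s}{X_l(t)},\cj{S_l}{X_s(u)}]&=1\\
&(ll,90^\circ)&[X_l(t),\cj{S_s}{X_l(u)}]&=1\\
&(ss,90^\circ)&[X_s(t),\cj{S_l}{X_s(u)}]&=\cj{S_s}{X_l(-2tu)}\\
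\label{eq-B2-simple}
&(sl,135^\circ)&[X_s(t),X_l(u)]&=\cj{S_l}{X_s(-tu)}\cdot\cj{S_s}{X_l(t^2u)}.
\end{align}
If $m_{ij}=6$ then
\begin{align}
&(ll,60^\circ)&[X_l(t),\cj{S_lS_s}{X_l(u)}]&=1\\
&(sl,30^\circ)&[\cj{S_sS_l}{X_s(t)},\cj{S_lS_s}{X_l(u)}]&=1\\
&(sl,90^\circ)&[\cj{S_s}{X_l(t)},\cj{S_l}{X_s(u)}]&=1\\
&(ll,120^\circ)&[X_l(t),\cj{S_s}{X_l(u)}]&=\cj{S_lS_s}{X_l(tu)}\\
&(ss,60^\circ)&[X_s(t),\cj{S_sS_l}{X_s(u)}]&=\cj{S_s}{X_l(3tu)}\\
&(ss,120^\circ)&[X_s(t),\cj{S_l}{X_s(u)}]&=\cj{S_sS_l}{X_s(-2tu)}\\
\notag
&&&\quad\cdot\cj{S_s}{X_l(-3t^2u)}\\
\notag
&&&\quad\cdot\cj{S_lS_s}{X_l(-3tu^2)}\\
\label{eq-G2-simple}
&(sl,150^\circ)&[X_s(t),X_l(u)]&=\cj{S_sS_l}{X_s(t^2u)}\\
\notag
&&&\quad\cdot\cj{S_l}{X_s(-tu)}\cdot\cj{S_s}{X_l(t^3u)}\\
\notag
&&&\quad\cdot\cj{S_lS_s}{X_l(-t^3u^2)}.
\end{align}

We write $P$ for the group defined by
\eqref{eq-additive}--\eqref{eq-G2-simple}. The pre-Steinberg group
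$\PSt_A(R)$ is the quotient of $P$ by the relations
\begin{align}
\cj{\htilde_i(r)}{X_j(t)}&=X_j(r^{A_{ij}}t)\\
\label{eq-last}
\cj{\htilde_i(r)S_j}{X_j(t)}&=\cj{S_j}{X_j(r^{-A_{ij}}t)}
\end{align}
for all nodes $i,j$, all $t\in R$ and all units $r\in R$. These last two
relations will not be used.

\section{Steinberg groups and affine root systems}
\label{sec-background}

\noindent
This section collects the background we need. Let $\Phi$ be the set of
real roots and $\alpha_i$ the simple roots. For $\alpha,\beta\in\Phi$ set
$$
\oi{\alpha}{\beta}=\Phi\cap\{m\alpha+n\beta: m,n\in\Z_{\geq1}\}.
$$
A finite set $\Theta\sset\Phi$ is \emph{prenilpotent} if some element of
$W$ makes all its members positive and another makes them all negative.
It is \emph{nilpotent} if also $\oi{\alpha}{\beta}\sset\Theta$ for all
$\alpha,\beta\in\Theta$. If $\{\alpha,\beta\}$ is prenilpotent then
$\theta(\alpha,\beta)=\{\alpha,\beta\}\cup\oi{\alpha}{\beta}$ is
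nilpotent.

Tits' Steinberg group \cite[\S3.6]{Tits} is the free product of the root
groups $\U_\alpha=\{x_\alpha(t):t\in R\}\cong(R,+)$, $\alpha\in\Phi$,
modulo the Chevalley relations
\begin{equation}
\label{eq-Chevalley}
[x_\alpha(t),x_\beta(u)]=
\prod_{\gamma=m\alpha+n\beta\,\in\,\oi{\alpha}{\beta}}
x_\gamma(N_{\alpha\beta\gamma}\,t^mu^n)
\end{equation}
for all prenilpotent pairs $\alpha,\beta$. The values of the integers
$N_{\alpha\beta\gamma}$ will not matter. With Tits' sign conventions, put
$n_i(r)=x_{\alpha_i}(r)x_{-\alpha_i}(1/r)x_{\alpha_i}(r)$ for units $r$.
We quote three facts.

\smallskip
(S1) The extra relations of Morita and Rehmann follow from
\eqref{eq-Chevalley} when all $m_{ij}$ are finite and no node is isolated
\cite[Remark~${\rm a}_4$, p.~550]{Tits}. So in our setting
$\St:=\St_A(R)$ is Tits' group. These relations give
$\cj{n_i(1)}{\,\U_\alpha}=\U_{w_i\alpha}$ and
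$\cj{n_i(1)}{x_{\alpha_i}(t)}=x_{-\alpha_i}(t)$.

\smallskip
(S2) The elements $X_i(t)=x_{\alpha_i}(t)$ and $S_i=n_i(1)$ of $\St$
satisfy \eqref{eq-additive}--\eqref{eq-last}
\cite[\S7]{Allcock-amalgams}. This says only that the natural map in
theorem~\ref{thm-main} exists. We write $\pi$ for the composition
$P\to\PSt_A(R)\to\St$.

\smallskip
(S3) If $\{\eta_1,\dots,\eta_N\}$ is nilpotent, with the $\eta_a$
distinct, then the map $R^N\to\St$ sending $(t_1,\dots,t_N)$ to
$x_{\eta_1}(t_1)\cdots x_{\eta_N}(t_N)$ is injective. See
\cite[Prop.~1]{Tits} and \cite[\S10]{Allcock-amalgams}. This holds for
every generalized Cartan matrix and comes from the adjoint action over
$R$. If the roots are positive and listed by increasing height, the
product sends a root vector for $-\eta_1$ to an element with degree~$0$
part $\pm t_1\eta_1^\vee$. This determines $t_1$, and the other $t_a$ are
found in turn.

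\smallskip
By definition, $\G_{\!A}(R)$ is the quotient of $\St$ that makes each map
$r\mapsto n_i(r)n_i(-1)$ multiplicative.

\medskip
We regard roots as affine functions on a Euclidean space, as in
\cite[Ch.~6]{Kac}. Their zero sets are the walls, $W$ is transitive on
the chambers, and the positive roots are those that are positive on the
fundamental chamber. Write $\bar\alpha$ for the gradient of $\alpha$ and
$|\alpha|$ for the length of $\bar\alpha$. The gradients form a finite
root system, possibly not reduced. Call two roots \emph{transverse} if
their gradients are linearly independent, and \emph{parallel} if their
gradients point in the same direction. In the parallel case the gradients
are equal, or one is twice the other. For $i\neq j$ let
$W_{ij}=\langle w_i,w_j\rangle$, and let
$\Phi_{ij}=\Phi\cap(\Z\alpha_i+\Z\alpha_j)$ be its root system.

\begin{lemma}
\label{lem-geometry}
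\leavevmode
\begin{enumerate}
\item
\label{item-halfspace}
A finite set of roots is prenilpotent if some vector has positive inner
product with all their gradients.
\item
\label{item-dichotomy}
A prenilpotent pair is either transverse or parallel.
\item
\label{item-standard}
A transverse pair is $W$-equivalent to a pair in some $\Phi_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Prenilpotence means that the roots are all positive on one chamber and
all negative on another. For \eqref{item-halfspace}, take chambers far
out along the given vector and along its negative. For
\eqref{item-dichotomy}, if $\bar\alpha$ and $\bar\beta$ point in opposite
directions then $\alpha+c\beta$ is constant for some $c>0$, so the two
chambers cannot both exist. For \eqref{item-standard}, take a generic
point of the intersection of the two walls, and move it by $W$ into the
closed fundamental chamber. The roots vanishing there span a plane, and
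are combinations of the simple roots vanishing there.
\end{proof}

\section{Root groups in the presented group}
\label{sec-root-groups}

\noindent
In this section we lift the root groups from $\St$ to $P$. We lift them
only as subgroups, which is why no signs appear.

\begin{lemma}
\label{lem-root-groups}
There are subgroups $V_\alpha\sset P$, for $\alpha\in\Phi$, with
$V_{\alpha_i}=X_i(R)$ and $\cj{S_i}{V_\alpha}=V_{w_i\alpha}$. They
generate $P$, and $\pi$ maps each $V_\alpha$ isomorphically onto
$\U_\alpha$.
\end{lemma}

\begin{proof}
Let $N$ be generated by the $S_i$, and $T$ by the $S_i^2$. By
\eqref{eq-square-S}, $S_j^{-1}S_i^2S_j$ equals $S_i^2$ or
$S_j^{-2}S_i^2$. Since also $S_j^2\in T$, it follows that $T$ is normal
in $N$. By \eqref{eq-square-X}, $T$ normalizes each subgroup $X_i(R)$,
hence each of its $N$-conjugates. Together with \eqref{eq-Artin}, this
shows that $W$ acts on the set of these conjugates, with $w_i$ acting as
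$S_i$.

We claim that $w\alpha_i=\alpha_k$ implies $w\cdot X_i(R)=X_k(R)$, and
use induction on the length of $w$. If $w\neq1$, choose $j$ with
$w\alpha_j$ negative; then $j\neq i$. Write $w=w'v$ with $v\in W_{ij}$
and $w'$ shortest in the coset $wW_{ij}$. The roots $w'\alpha_i$ and
$w'\alpha_j$ are positive, so $v\neq1$ and $w'$ is shorter than $w$. Now
$v\alpha_i=p\alpha_i+q\alpha_j$ with $p,q$ integers of the same sign, and
$\alpha_k=p\,w'\alpha_i+q\,w'\alpha_j$. Comparing heights shows that
$v\alpha_i$ is simple. The only nontrivial element of the dihedral group
$W_{ij}$ sending $\alpha_i$ to a simple root is $\cdots w_jw_iw_j$, with
$m_{ij}-1$ factors, and it sends $\alpha_i$ to $\alpha_{i'}$. So
$v\cdot X_i(R)=X_{i'}(R)$ by \eqref{eq-transport}. Applying the inductive
hypothesis to $w'\alpha_{i'}=\alpha_k$ proves the claim.

We may therefore define $V_{w\alpha_i}=w\cdot X_i(R)$. These groups
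generate $P$ by \eqref{eq-S}. The map $V_\alpha\to\U_\alpha$ is an
isomorphism for simple $\alpha$ by \eqref{eq-additive} and (S3), and then
for all $\alpha$ by (S1).
\end{proof}

For $\Theta\sset\Phi$, let $V_\Theta$ be the group generated by the
$V_\eta$ with $\eta\in\Theta$. Call a prenilpotent pair $\alpha,\beta$
\emph{good} if
$$
[V_\alpha,V_\beta]\sset V_{\oi{\alpha}{\beta}},
$$
and \emph{bad} otherwise. This property is symmetric and $W$-invariant.
A pair with $\alpha=\beta$ is good because $V_\alpha$ is abelian.

\begin{lemma}
\label{lem-transverse}
Transverse pairs are good.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-geometry}\eqref{item-standard} it suffices to treat one
pair from each $W_{ij}$-orbit of unordered transverse pairs in
$\Phi_{ij}$. Such an orbit is determined by the lengths and the angle,
except that $A_2$ has two orbits of $60^\circ$ pairs. So
\eqref{eq-A1A1}--\eqref{eq-G2-simple} contain a relation for every orbit,
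the two just mentioned being covered by \eqref{eq-A2-close} for $(i,j)$
and for $(j,i)$. In each relation the entries of the commutator range
over two root groups $V_\alpha$ and $V_\beta$, and a factor on the right
involving $t^mu^n$ lies in $V_{m\alpha+n\beta}$.
\end{proof}

\begin{lemma}
\label{lem-injective}
If $\Theta$ is nilpotent and every pair in $\Theta$ is good, then $\pi$
is injective on $V_\Theta$.
\end{lemma}

\begin{proof}
After applying an element of $W$ we may suppose that $\Theta$ consists of
positive roots. List them as $\eta_1,\dots,\eta_N$ by increasing height.
Every root in $\oi{\eta_a}{\eta_b}$ comes later in the list than both
$\eta_a$ and $\eta_b$. So $V_{\eta_a}$ normalizes
$\langle V_{\eta_{a+1}},\dots,V_{\eta_N}\rangle$ for each $a$, whence
$V_\Theta=V_{\eta_1}\cdots V_{\eta_N}$. Now apply (S3).
\end{proof}

\section{The isomorphism $\PSt_A(R)\to\St_A(R)$}
\label{sec-isomorphism}

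\noindent
It remains to deal with parallel pairs. Suppose $i$ and $j$ are joined
nodes, and set $\gamma=\alpha_i$, $\delta=\alpha_j$ and
$\beta=w_j\alpha_i$. In order of increasing angle from $\bar\gamma$, the
positive roots of $\Phi_{ij}$ are
\begin{equation}
\label{eq-order}
\gamma=\e_0,\ \e_1,\ \dots,\ \e_r,\ \beta,\ \delta
\qquad(r=m_{ij}-3).
\end{equation}
Consecutive ones make angle $180^\circ/m_{ij}$. The picture shows the
gradients when $m_{ij}=6$ and $\gamma$ is short.
$$
\begin{tikzpicture}[>=stealth, line width=1pt, scale=1.1]
\draw[->] (0,0) -- (0:1) node[right] {$\bar\gamma$};
\draw[->] (0,0) -- (30:1.732) node[right] {$\bar\e_1$};
\draw[->] (0,0) -- (60:1) node[above] {$\bar\e_2$};
\draw[->] (0,0) -- (90:1.732) node[above] {$\bar\e_3$};
\draw[->] (0,0) -- (120:1) node[above] {$\bar\beta$};
\draw[->] (0,0) -- (150:1.732) node[left] {$\bar\delta$};
\end{tikzpicture}
$$

\begin{lemma}
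\label{lem-factor}
$V_\beta\sset\langle V_\gamma,V_\delta\rangle\,V_{\e_1}\cdots V_{\e_r}$.
\end{lemma}

\begin{proof}
Let $E=\langle V_{\e_1},\dots,V_{\e_r}\rangle$. By
lemma~\ref{lem-transverse}, $V_\beta$ normalizes $E$, and each $V_{\e_a}$
normalizes $\langle V_{\e_{a+1}},\dots,V_{\e_r}\rangle$. In particular
$E=V_{\e_1}\cdots V_{\e_r}$. Relation \eqref{eq-A2-simple} (with $i,j$
exchanged), \eqref{eq-B2-simple} or \eqref{eq-G2-simple} writes a
commutator $c$ of $X_i(t)$ and $X_j(1)$ as a product in which one factor
is $\cj{S_j}{X_i(\pm t)}$ and the others lie in $E$. So
$\cj{S_j}{X_i(\pm t)}\in cE$. As $t$ varies, these elements fill
$V_\beta$.
\end{proof}

\begin{proposition}
\label{prop-good}
Every prenilpotent pair is good.
\end{proposition}

\begin{proof}
Suppose not. Among all roots that belong to a bad pair, choose $\alpha$
with $|\alpha|$ as large as possible, and let $\alpha,\beta$ be a bad
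pair. By lemmas \ref{lem-geometry}\eqref{item-dichotomy}
and~\ref{lem-transverse}, $\alpha$ and $\beta$ are parallel. The root
$\beta$ is $W$-equivalent to a simple root $\alpha_i$, and $i$ is joined
to some node $j$. So we may move the pair by $W$ to arrange
$\beta=w_j\alpha_i$, and use the notation \eqref{eq-order}. Define
$$
\Theta=\Phi\cap\{k\alpha+p\gamma+q\delta:
k\in\Z_{\geq1},\ p,q\in\Z_{\geq0}\}.
$$
This set contains $\alpha$ and $\oi{\alpha}{\beta}$. The gradients of its
members lie in the interior of the plane sector $C$ spanned by
$\bar\gamma$ and $\bar\delta$, because $\bar\alpha$ does. Choose a vector
having positive inner product with $\bar\gamma$ and $\bar\delta$. Its
inner products with the finitely many gradients of roots are bounded, so
$k,p,q$ are bounded and $\Theta$ is finite. By
lemma~\ref{lem-geometry}\eqref{item-halfspace}, $\Theta$ is nilpotent.

\smallskip
\emph{Step 1: $[V_\alpha,V_\beta]\sset V_\Theta$.}
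For $0\leq a\leq r$ let $\Theta_a$ consist of the roots in $\Theta$ whose
gradients lie strictly between $\bar\e_a$ and $\bar\delta$ in $C$. Thus
$$
\alpha\in\Theta_r\sset\dots\sset\Theta_1\sset\Theta_0=\Theta.
$$
Every $\eta\in\Theta_a$ is transverse to $\e_a$, and
$\oi{\e_a}{\eta}\sset\Theta_a$. So $V_{\e_a}$ normalizes $V_{\Theta_a}$
by lemma~\ref{lem-transverse}. In particular $V_\gamma$ normalizes
$V_\Theta$, and for the same reason so does $V_\delta$.

Let $x\in V_\alpha$ and $y\in V_\beta$. By lemma~\ref{lem-factor},
$y=c\,y_1\cdots y_r$ with $c\in\langle V_\gamma,V_\delta\rangle$ and
$y_a\in V_{\e_a}$. Conjugate $x$ by these factors, from right to left.
After $y_r$ we are in $V_{\Theta_r}$, after $y_{r-1}$ in
$V_{\Theta_{r-1}}$, and so on, and after $c$ we are in $V_\Theta$. So
$\cj{y}{x}\in V_\Theta$, and therefore $[x,y]\in V_\Theta$.

\smallskip
\emph{Step 2: every pair in $\Theta$ is good.}
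By \eqref{eq-order}, $\bar\alpha$ makes an angle of at most $120^\circ$
with every nonzero vector of $C$. So a root
$\eta=k\alpha+p\gamma+q\delta$ in $\Theta$ satisfies, with
$v=p\bar\gamma+q\bar\delta$,
\begin{equation}
\label{eq-length}
|\eta|^2\ \geq\ k^2|\alpha|^2-k|\alpha||v|+|v|^2
\ \geq\ \tfrac34k^2|\alpha|^2.
\end{equation}
A bad pair in $\Theta$ would consist of two distinct parallel roots. If
their gradients are equal then their coefficients $k$ differ, since $k$
and the gradient determine $p$ and $q$. So one of them has $k\geq2$. If
their gradients are unequal then one is twice as long as the other.
Either way, \eqref{eq-length} shows that one of the two roots has length
at least $\sqrt3\,|\alpha|$. This is impossible by the choice
of~$\alpha$.

\smallskip
\emph{Step 3: conclusion.}
By step~2 and lemma~\ref{lem-injective}, $\pi$ is injective on
$V_\Theta$. Let $x\in V_\alpha$ and $y\in V_\beta$. Since
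\eqref{eq-Chevalley} holds in $\St$, some $z\in V_{\oi{\alpha}{\beta}}$
has the same image under $\pi$ as $[x,y]$. Both $z$ and $[x,y]$ lie in
$V_\Theta$, the latter by step~1, so they are equal. Thus $\alpha,\beta$
is a good pair, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
For each root $\alpha$, let $\sigma:\U_\alpha\to V_\alpha$ be the inverse
of the isomorphism in lemma~\ref{lem-root-groups}. Applying $\sigma$ to
each factor of a Chevalley relator for $\alpha,\beta$ gives an element of
$V_{\theta(\alpha,\beta)}\cap\ker\pi$. Every pair in the nilpotent set
$\theta(\alpha,\beta)$ is prenilpotent, hence good by
proposition~\ref{prop-good}. So this element is trivial by
lemma~\ref{lem-injective}. By (S1), $\sigma$ therefore extends to a
homomorphism $\St\to P$. It is inverse to $\pi$, because the $\U_\alpha$
generate $\St$ and the $V_\alpha$ generate $P$.

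So \eqref{eq-additive}--\eqref{eq-G2-simple} present $\St$. The
isomorphism $\pi$ factors through the surjection $P\to\PSt_A(R)$, so
$\PSt_A(R)\to\St$ is an isomorphism too. Finally,
$\pi(\stilde_i(u))=n_i(u)$ by (S1), so $\pi$ carries \eqref{eq-torus} to
the relations that define $\G_{\!A}(R)$ as a quotient of $\St$.
\end{proof}

\begin{remark}[The order of the factors]
The hardest case in \cite{Allcock-affine} has $\bar\alpha=\bar\beta$ a
short root of $G_2$, as in the picture above. In the untwisted root
system,
$$
\Theta=\{\alpha,\ \alpha+\gamma,\ \alpha+2\gamma,\
\alpha+2\gamma+\delta,\ 2\alpha+\gamma\}.
$$
Only the last two of these are parallel, and they are long. On the other
hand, $\alpha+\gamma$ is parallel to $\e_2=2\gamma+\delta$ and both are
short, so the induction says nothing about that pair. Step~1 never meets
it, because $y_2$ is applied before $\alpha+\gamma$ has appeared.
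\end{remark}

\begin{remark}[Comparison with the original proof]
A reader who grants \cite[Thm.~1.2]{Allcock-amalgams}, as
\cite{Allcock-affine} does, may work in $\PSt_A(R)$ and take lemmas
\ref{lem-root-groups} and~\ref{lem-transverse} as known. The seven cases
are then replaced by just lemmas \ref{lem-injective}
and~\ref{lem-factor} and proposition~\ref{prop-good}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abramenko-Muhlherr}
P.~Abramenko and B.~M\"uhlherr, Pr\'esentations de certaines $BN$-paires
jumel\'ees comme sommes amalgam\'ees, \emph{C. R. Acad. Sci. Paris
S\'er.~I Math.} \textbf{325} (1997), 701--706.

\bibitem{Allcock-affine}
D.~Allcock, Presentation of affine Kac-Moody groups over rings,
\emph{Algebra Number Theory} \textbf{10} (2016), 533--556;
arXiv:1409.0176.

\bibitem{Allcock-amalgams}
D.~Allcock, Steinberg groups as amalgams, \emph{Algebra Number Theory}
\textbf{10} (2016), 1791--1843; arXiv:1307.2689.

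\bibitem{Allcock-Carbone}
D.~Allcock and L.~Carbone, Presentation of hyperbolic Kac-Moody groups
over rings, \emph{J. Algebra} \textbf{445} (2016), 232--243.

\bibitem{Deodhar}
V.~V. Deodhar, On the root system of a Coxeter group, \emph{Comm.
Algebra} \textbf{10} (1982), 611--630.

\bibitem{Jantzen}
J.~C. Jantzen, \emph{Lectures on Quantum Groups}, Grad. Stud. Math.~6,
Amer. Math. Soc., 1996.

\bibitem{Kac}
V.~G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge
Univ. Press, 1990.

\bibitem{Marquis-Muhlherr}
T.~Marquis and B.~M\"uhlherr, Presentation and uniqueness of Kac-Moody
groups over local rings, arXiv:2510.11272.

\bibitem{Morita-Rehmann}
J.~Morita and U.~Rehmann, A Matsumoto-type theorem for Kac-Moody groups,
\emph{Tohoku Math. J.} \textbf{42} (1990), 537--560.

\bibitem{Tits}
J.~Tits, Uniqueness and presentation of Kac-Moody groups over fields,
\emph{J. Algebra} \textbf{105} (1987), 542--573.

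\end{thebibliography}

\end{document}
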